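\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{\Large\bf An elementary proof that Aronsson operators and running costs in ``tug-of-war'' games are uniquely determined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu proved that a locally Lipschitz function cannot solve an Aronsson equation $A_H(u)=f$ in the viscosity sense for two different continuous functions $f$. By a separate and more delicate argument, he proved the same for continuous solutions of $\Delta_\infty u/|Du|^2=-f$. Thus the value function of the ``tug-of-war'' game determines the running cost. We obtain both theorems, under slightly weaker assumptions, from one short argument. It uses only the definition of viscosity solutions and calculus. In particular, it needs neither the theorem on sums nor the endpoint estimate for the infinity Laplacian.
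\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open. A Hamiltonian $H(x,z,p)$ on $\Omega\times\R\times\R^n$ gives rise to the Aronsson operator
$$
A_H(u)=H_p\cdot D^2u\cdot H_p+H_p\cdot(H_x+H_zDu),
$$
where the derivatives of $H$ are evaluated at $(x,u,Du)$. The equation $A_H(u)=0$ plays the role of the Euler--Lagrange equation for the functional $\operatorname{ess\,sup}H(x,u,Du)$; see Aronsson \cite{A} and Barron--Jensen--Wang \cite{BJW}. The choice $H=\frac12|p|^2$ gives the infinity Laplacian $\Delta_\infty u=Du\cdot D^2u\cdot Du$.

Peres, Schramm, Sheffield and Wilson \cite{PSSW} found a game behind this operator. In their ``tug-of-war'', a fair coin decides at each turn which of two players moves a token by a small step, and a running cost $f$ accumulates until the token reaches $\partial\Omega$. Under suitable hypotheses, as the step size tends to zero, the values of the game converge to a viscosity solution of
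\begin{equation}\label{tug}
\frac{\Delta_\infty u}{|Du|^2}=-f(x)\quad\text{in }\Omega.
\end{equation}
They asked whether $f$ can be recovered from $u$. One can ask the same about $A_H(u)=f$. The difficulty is that the subsolution and supersolution inequalities are in general tested at different points, and $u$ is not known to have second derivatives anywhere.

Yu \cite{Y} settled both questions. His first theorem concerns the equations
\begin{align}
B(x,u,Du)\cdot D^2u\cdot B(x,u,Du)+c(x,u,Du)&=f(x),\label{ef}\\
B(x,u,Du)\cdot D^2u\cdot B(x,u,Du)+c(x,u,Du)&=g(x),\label{eg}
\end{align}
whose left-hand side includes $A_H(u)$ for every $H\in C^2$.

\begin{theorem}[Yu]\label{t1}
Let $B\in C^1(\Omega\times\R\times\R^n,\R^n)$, $c\in C(\Omega\times\R\times\R^n)$ and $f,g\in C(\Omega)$. If $u\in W^{1,\infty}_{\rm loc}(\Omega)$ is a viscosity subsolution of \eqref{ef} and a viscosity supersolution of \eqref{eg}, then $f\le g$ in $\Omega$.
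\end{theorem}

\begin{theorem}[Yu]\label{t2}
Let $u,f,g\in C(\Omega)$. If $u$ is a viscosity solution of both $\Delta_\infty u/|Du|^2=-f$ and $\Delta_\infty u/|Du|^2=-g$ in $\Omega$, then $f=g$.
\end{theorem}

The only earlier proofs we know are those of \cite{Y}, which treat the two theorems separately. For Theorem \ref{t1}, the problem is reduced to zero boundary data and $u$ is compared with a multiple of itself. For Theorem \ref{t2}, the gradient has to be kept away from zero. This is done by a further maximization over translations, combined with the endpoint estimate of Crandall--Evans--Gariepy \cite{CEG}. Both proofs use the theorem on sums \cite{CIL}, which rests on Aleksandrov's theorem and Jensen's lemma.

We use none of these tools. Both theorems will follow from the next one, in which the equations are tested only where the test function has nonzero gradient (see Definition \ref{def}).

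\begin{theorem}\label{t3}
Let $B$ be locally Lipschitz and $c$ continuous on $\Omega\times\R\times(\R^n\setminus\{0\})$, and let $f,g\in C(\Omega)$. Suppose that $u$ is locally Lipschitz and that, away from critical points, it is a subsolution of \eqref{ef} and a supersolution of \eqref{eg}. Then $u$ is locally constant on the open set $\{f>g\}$.
\end{theorem}

The proof maximizes $u(x)-u(y)-Q(x,y)$ for a single quadratic form $Q$, and rests on two observations. First, if $u$ has positive slope at the point under study, then the maximum value is not too small, and this alone keeps the gradient away from zero. Second, the equation involves second derivatives in just one direction, so a barrier in a small cylinder can replace the theorem on sums (Lemma \ref{key}).

Several ingredients are borrowed. Doubling the variables is standard \cite{CIL}. Doing so for a single function with a localizing term, and then exploiting the closeness of the two values of $B$, is taken from \cite{Y}. The barrier is in the spirit of Hopf's lemma, and penalizing the transverse variables is the device behind restriction theorems such as that of Harvey--Lawson \cite{HL}. Armstrong and Smart \cite{AS1,AS2} earlier removed Aleksandrov's theorem from the uniqueness theory of the Dirichlet problem for the infinity Laplacian, by a different method based on finite differences.

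We note that the Lipschitz hypothesis in Theorem \ref{t1} cannot be dropped, even when $B=0$. Tran and Yu \cite{TY} recently constructed a smooth $H$ and a continuous $u$ in the unit ball of $\R^4$ such that $H(Du)=\lambda$ in the viscosity sense for every $\lambda\in[1,2]$.

Section 2 contains the definitions and a standard Lipschitz estimate. The three theorems are proved in Section 3.

\section{Preliminaries}

\begin{definition}\label{def}
A function $u\in C(\Omega)$ is a \emph{subsolution of \eqref{ef} away from critical points} if
\begin{equation}\label{sub}
B(x,u,D\phi)\cdot D^2\phi\cdot B(x,u,D\phi)+c(x,u,D\phi)\ge f\quad\text{at }x
\end{equation}
whenever $\phi$ is $C^2$ near $x\in\Omega$, $u-\phi$ has a local maximum at $x$, and $D\phi(x)\neq0$. For a \emph{supersolution}, replace ``maximum'' by ``minimum'' and reverse the inequality.

If $B$ and $c$ are defined also for $p=0$, deleting the condition $D\phi(x)\ne0$ gives the usual \emph{viscosity} subsolutions and supersolutions.

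Equation \eqref{tug} has $B=p/|p|$, $c=0$ and right-hand side $-f$. Its viscosity subsolutions are the subsolutions away from critical points which also satisfy
$$
\max_{|e|=1}e\cdot D^2\phi(x)\cdot e\ge -f(x)
$$
at local maxima $x$ of $u-\phi$ with $D\phi(x)=0$. For its viscosity supersolutions, the extra condition is $\min_{|e|=1}e\cdot D^2\phi(x)\cdot e\le -f(x)$ at local minima with $D\phi(x)=0$.
\end{definition}

As usual, test functions that touch $u$ globally lead to the same notions. The next lemma is the familiar comparison with cones (see \cite{J,CEG,PSSW}). We include its proof for completeness.

\begin{lemma}\label{lip}
Let $u,f\in C(\Omega)$. If $u$ is a viscosity subsolution of \eqref{tug} or of $\Delta_\infty u=f$, then $u$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Let $E=\bar B_{2R}(x_0)\subset\Omega$ and $M>\max_E|f|$. Put $\gamma(r)=Ar-\frac M2r^2$, with $A$ so large that $\gamma'\ge1$ on $[0,R]$ and $\gamma(R)\ge\max_Eu-\min_Eu$. Fix $y\in B_R(x_0)$ and let $\phi(x)=\gamma(|x-y|)$. In $B_R(y)\setminus\{y\}$ we have $|D\phi|\ge1$ and $\Delta_\infty\phi=-M|D\phi|^2\le-M$, so $u-\phi$ has no local maximum there. On the boundary of this set, $u-\phi\le u(y)$. Hence $u(x)-u(y)\le\phi(x)\le A|x-y|$ in $B_R(y)$. This applies to all $x,y\in B_{R/2}(x_0)$.
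\end{proof}

Our notation is as follows.
\begin{itemize}
\item $B_r(x)$ is the open Euclidean ball of radius $r$ about $x$, and $\bar B_r(x)$ is its closure.
\item For a matrix $X$ and a vector $\xi$, we write $\xi\cdot X\cdot\xi=\sum_{i,j}X_{ij}\xi_i\xi_j$.
\item Elements of $W^{1,\infty}_{\rm loc}(\Omega)$ are identified with their locally Lipschitz representatives.
\end{itemize}

\section{Proofs}

We begin with a substitute for Taylor's formula in the direction $B$. It holds for \emph{every} small step $t$, which will let us use the same step at two different points.

\begin{lemma}\label{key}
Let $B,c,f$ be continuous, and let $u$ be a subsolution of \eqref{ef} away from critical points. Suppose that $\bar x\in\Omega$, $p\ne0$, $K>0$ and
$$
w(h):=u(\bar x+h)-u(\bar x)-p\cdot h\le K|h|^2\quad\text{for $h$ near }0.
$$
Let $\xi=B(\bar x,u(\bar x),p)$ and $2a<f(\bar x)-c(\bar x,u(\bar x),p)$. Then for every sufficiently small $t>0$ there is a vector $v=O(t)$ such that
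\begin{equation}\label{grow}
w(t\xi+v)\ge at^2+2K|v|^2.
\end{equation}
\end{lemma}

\begin{proof}
If $\xi=0$, then \eqref{sub} with $\phi(\bar x+h)=p\cdot h+K|h|^2$ shows that $a<0$, and $v=0$ works. So let $\xi\neq0$. Use coordinates $h=s\xi+v$ with $v\perp\xi$, and put $\psi(h)=as^2+2K|v|^2$. With $M=K|\xi|^2+|a|$, we have
\begin{equation}\label{bar}
w-\psi\le Ms^2-K|v|^2\quad\text{near }0.
\end{equation}
Fix $N>0$ with $KN^2\ge M+1$. We claim that, for all small $t$, $w-\psi$ is nonnegative somewhere on the disc $\{s=t,\ |v|\le Nt\}$. This is \eqref{grow}.

Suppose that the claim fails for arbitrarily small $t$. For such a $t$, choose $\beta\in(0,t)$ so small that $G=w-\psi+\beta s$ is still negative on that compact disc. Then choose $\tau\in(0,t)$ with $M\tau<\beta$. The function $G$ is negative on the whole boundary of the cylinder $\{-\tau\le s\le t,\ |v|\le Nt\}$, since \eqref{bar} gives
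\begin{align*}
G&\le M\tau^2-\beta\tau<0&&\text{on the end }s=-\tau,\\
G&\le Mt^2+\beta t-KN^2t^2<0&&\text{on the side }|v|=Nt.
\end{align*}
As $G(0)=0$, the maximum of $G$ over the cylinder is attained at an interior point $h_t$. In other words, $u-\phi_t$ has a local maximum at $\bar x+h_t$, where
$$
\phi_t(\bar x+h)=p\cdot h+\psi(h)-\beta s.
$$
As $t\to0$, we have $h_t\to0$ and $D\phi_t(\bar x+h_t)\to p\ne0$. Also, $D^2\phi_t$ is the fixed matrix $D^2\psi$, and $\xi\cdot D^2\psi\cdot\xi=2a$. So \eqref{sub} yields in the limit $2a+c(\bar x,u(\bar x),p)\ge f(\bar x)$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
It suffices to show that $u$ is differentiable with $Du=0$ at every point of $\{f>g\}$. Suppose that this fails at some point, which we take to be the origin. Then $f(0)>g(0)$, and there are $m>0$ and nonzero points $x_j\to0$ with
$$
|u(x_j)-u(0)|\ge m|x_j|.
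$$
Let $L$ be a Lipschitz constant for $u$ on a ball $\bar B_R(0)\subset\Omega$.

\medskip
\emph{Step 1: the maximum point.} For $\e=|x_j|/m$ with $j$ large, put
$$
Q(x,y)=\frac{|x-y|^2}{2\e}+\frac{\sqrt\e}{2}|y|^2 .
$$
Let $(\bar x,\bar y)$ maximize $u(x)-u(y)-Q(x,y)$ over $\bar B_R(0)\times\bar B_R(0)$, and set
$$
p=D_xQ(\bar x,\bar y)=\frac{\bar x-\bar y}{\e},\qquad q=-D_yQ(\bar x,\bar y)=p-\sqrt\e\,\bar y .
$$
Comparison with the two pairs $(x_j,0)$ and $(0,x_j)$ shows that the maximum is at least $m^2\e-\frac12m^2\e-\frac12m^2\e^{5/2}\ge\frac14m^2\e$. On the other hand, $u(\bar x)-u(\bar y)\le L\e|p|$. Dividing by $\e$, we get
$$
\frac{m^2}{4}+\frac{|p|^2}{2}+\frac{|\bar y|^2}{2\sqrt\e}\le L|p| .
$$
The three terms on the left give, in turn,
$$
|p|\ge\frac{m^2}{4L},\qquad |p|\le2L,\qquad|\bar y|\le2L\e^{1/4}.
$$
Along a subsequence, then, $p\to p_0\ne0$. The points
$$
P=(\bar x,u(\bar x),p),\qquad P'=(\bar y,u(\bar y),q)
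$$
both tend to $(0,u(0),p_0)$, and $|P-P'|=O(\e^{3/4})$. Since $B$ is Lipschitz near the limit point, the vectors $\xi=B(P)$ and $\eta=B(P')$ satisfy
\begin{equation}\label{small}
Q(\xi,\eta)=\frac{|\xi-\eta|^2}{2\e}+\frac{\sqrt\e}{2}|\eta|^2=O(\sqrt\e).
\end{equation}

\emph{Step 2: use of the equations.} Fix $\e$ so small that $\bar x,\bar y\in B_R(0)$ and $q\ne0$. Put
$$
w(h)=u(\bar x+h)-u(\bar x)-p\cdot h,\qquad \tilde w(k)=u(\bar y)-u(\bar y+k)+q\cdot k .
$$
Since $Q$ is a quadratic form, the maximality of $(\bar x,\bar y)$ says that
\begin{equation}\label{max}
w(h)+\tilde w(k)\le Q(h,k)\quad\text{for $h,k$ near }0.
\end{equation}
Choose $K$ with $Q(h,k)\le K(|h|^2+|k|^2)$ for all $h,k$. Then $w(h)\le K|h|^2$ and $\tilde w(k)\le K|k|^2$ near $0$. Let
$$
2a<f(\bar x)-c(P),\qquad 2b<c(P')-g(\bar y).
$$
Apply Lemma \ref{key} to $u$ at $\bar x$ with slope $p$, and to $-u$ at $\bar y$ with slope $-q$. The latter is allowed because $-u$ is a subsolution, away from critical points, of the equation with data $B(x,-z,-p)$, $-c(x,-z,-p)$ and $-g$. For one small $t>0$, we obtain small vectors $v,v'$ such that
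\begin{align*}
(a+b)t^2+2K(|v|^2+|v'|^2)&\le w(t\xi+v)+\tilde w(t\eta+v')\\
&\le Q(t\xi+v,\,t\eta+v')\\
&\le2t^2Q(\xi,\eta)+2Q(v,v').
\end{align*}
Here the second inequality is \eqref{max}, and the third is the parallelogram law for the nonnegative form $Q$. By the choice of $K$, it follows that $a+b\le2Q(\xi,\eta)$. Taking the supremum over $a$ and $b$, we find
\begin{equation}\label{fin}
f(\bar x)-g(\bar y)\le c(P)-c(P')+4Q(\xi,\eta).
\end{equation}
Now let $\e\to0$. By \eqref{small} and continuity, $f(0)\le g(0)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
If $f(x)>g(x)$ at some point $x$, then $u$ is constant near $x$ by Theorem \ref{t3}. A constant test function then gives $f(x)\le c(x,u(x),0)\le g(x)$, which is impossible.
\end{proof}

\begin{corollary}[\cite{Y}]
If $u,f,g\in C(\Omega)$ and $u$ is a viscosity solution of both $\Delta_\infty u=f$ and $\Delta_\infty u=g$, then $f=g$.
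\end{corollary}

\begin{proof}
By Lemma \ref{lip}, $u$ is locally Lipschitz. Theorem \ref{t1} with $B=p$ and $c=0$ gives $f\le g$ and $g\le f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Lemma \ref{lip}, $u$ is locally Lipschitz. So Theorem \ref{t3} applies with $B=p/|p|$, $c=0$ and right-hand sides $-f$, $-g$. If $-f(x)>-g(x)$ at some point $x$, then $u$ is constant near $x$. A constant test function then gives $-f(x)\le0\le-g(x)$, which is impossible. Hence $g\le f$, and by symmetry $f=g$.
\end{proof}

\begin{remark}
The proofs give a little more than was stated. In Theorem \ref{t2}, the inequality $g\le f$ uses only the subsolution property for $f$ and the supersolution property for $g$.

In Theorems \ref{t1} and \ref{t3}, it is enough that $B$ be locally H\"older continuous with an exponent $\alpha\in(\frac12,1]$. To see this, replace $\sqrt\e$ in $Q$ by $\e^\theta$, where $\frac1\alpha-1<\theta<1$. Step 1 then gives $|\bar y|\le2L\e^{(1-\theta)/2}$ and $|P-P'|=O(\e^{(1+\theta)/2})$. Hence $Q(\xi,\eta)=O(\e^{\alpha(1+\theta)-1}+\e^\theta)\to0$, and Step 2 is unchanged.
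\end{remark}

\end{document}
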